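\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}

\newcommand{\N}{{\mathbb N}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\occ}{\operatorname{occ}}

\title{On a question of Mend\`es France: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Becher and Madritsch answered a question of Mend\`es France by constructing
a computable number $x$ such that $x$ and $1/x$ are absolutely normal and
continued fraction normal. We give a short proof of their theorem. The
partial quotients are chosen one at a time so as to preserve a single
inequality. The only result about normality that we use is that almost every
number is normal, with no rate of convergence.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

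Can one exhibit a number that is simply normal to a given base and whose
reciprocal is too? This question of Michel Mend\`es France is recorded
in~\cite{Rivoal}. Becher and Madritsch~\cite{BM} settled it in the following
strong form, and the purpose of this note is to give a simpler proof.

\begin{theorem}[Becher and Madritsch]\label{thm}
One can construct a number $x$ such that each of $x$ and $1/x$ is continued
fraction normal, absolutely normal and computable.
\end{theorem}

We write down a function $\Phi\geq0$ on the unit interval whose integrals are
finite and computable, and which is infinite at every irrational number that
fails one of the normality conditions. Then we choose partial quotients so
that the mean values of $\Phi$ around $x$ and around $1/x-1$ stay bounded.
Besides the standard formulas for convergents, we quote only the classical
fact that almost every number is normal in both senses.

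The proof in~\cite{BM} extends a construction of Becher and
Yuhjtman~\cite{BY}. It keeps nested intervals of comparable lengths for a
growing number of bases, and it depends on a central limit theorem with error
term for the denominators of convergents and on two large deviation
inequalities. Scheerer~\cite{Scheerer} had obtained a single number with both
types of normality from exponential mixing and large deviations.
Manai~\cite{Manai} adapts Sierpi\'nski's covering method to make countably
many images of a number absolutely normal. Galatolo, Hoyrup and Rojas find
computable typical points of general dynamical systems, starting from decay
of correlations~\cite{GHR1} or from a computable rate in the ergodic
theorem~\cite{GHR2}. Each of these approaches first establishes an effective
bound on the measure of the numbers with large discrepancy. The present proof
omits that step. It also treats all expansions by one argument, and never
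compares the length of a continued fraction cylinder with that of a $b$-ary
one.

The ideas that we combine have a history. The function $\Phi$ is a sum of
betting strategies, and betting against non-normal sequences goes back to
Schnorr and Stimm~\cite{SS}. Figueira and Nies~\cite{FN} and Lutz and
Mayordomo~\cite{LM} compute absolutely normal numbers by choosing digits that
keep a martingale bounded; theirs is the closest method to ours. Martingales
on continued fractions are studied in~\cite{NV}. In algorithmic randomness,
a function like $\Phi$ is called a Schnorr integral test~\cite{Miyabe}.
Cutting an expansion into blocks that are nearly normal is a device of
Besicovitch~\cite{Besicovitch}, and appending the same partial quotients to
$x$ and to $1/x-1$ comes from~\cite{BM}. The simplification lies in the choice
of the bets. We bet on leaving \emph{every} finite set of blocks of nearly
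full measure, so the algorithm need not know which blocks are nearly normal,
nor how long they have to be.

The journal version of~\cite{BM} adds that $n$ partial quotients can be
obtained in $O(n^4)$ operations. Section~\ref{sec:cost}, which is not needed
for Theorem~\ref{thm}, recovers this bound as well.

\section{Two types of normality}

Let $\N=\{1,2,\ldots\}$ and let $|I|$ be the length of an interval~$I$. By an
\emph{alphabet} we mean either $\N$, which stands for the continued fraction
expansion, or $\{0,\ldots,b-1\}$ with $b\geq2$, which stands for the expansion
in base~$b$. For a word $w$ of length $n$ over an alphabet, the
\emph{cylinder} $I_w$ of order $n$ is the open subinterval of $(0,1)$ whose
irrational points are those with expansion beginning with~$w$. Its endpoints
are rational. The cylinders of a given order are disjoint and cover the
irrationals of $(0,1)$.

Let $\occ_v(w)$ be the number of occurrences, possibly overlapping, of a
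nonempty word $v$ in~$w$. The \emph{frequency} of $v$ in a sequence
$d_1d_2\ldots$ is $\lim_{n\to\infty}\occ_v(d_1\ldots d_n)/n$, if the limit
exists. Normality of a real number always refers to its fractional part.

\subsection{On continued fraction normality}

We abbreviate $[0;a_1,a_2,\ldots]$ to $[a_1,a_2,\ldots]$. This number is
\emph{continued fraction normal} if the frequency of each word $v$ in
$a_1a_2\ldots$ equals $\frac1{\log2}\int_{I_v}\frac{dt}{1+t}$. Almost every
number, in the sense of Lebesgue measure, is continued fraction normal. This
is Birkhoff's theorem for the Gauss map; see~\cite{DK}.

For $u=a_1\ldots a_n$, with convergents $p_j/q_j$, the map that puts $u$ in
front of an expansion is
\[
\varphi_u(t)=\frac{p_n+p_{n-1}t}{q_n+q_{n-1}t},
\qquad\text{and}\qquad
|\varphi_u'(t)|\leq\frac1{q_n^2}\leq\frac2{q_n(q_n+q_{n-1})}=2|I_u|
\quad(0\leq t\leq1).
\]
Since $I_{uw}=\varphi_u(I_w)$, all words $u$ and $w$ satisfy
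\begin{equation}\label{eq:product}
|I_{uw}|\leq2\,|I_u|\,|I_w|.
\end{equation}

\subsection{On normality to integer bases}

A number is \emph{normal to base $b$} if each word of length $h$ has
frequency $b^{-h}$ in its $b$-ary expansion, for all $h\geq 1$. The condition
for $h=1$ is simple normality. A number normal to all bases $b\geq2$ is
\emph{absolutely normal}, and by Borel's theorem~\cite{Borel} almost every
number is. Here the map $\varphi_u$ that prefixes $u$ is affine with slope
$|I_u|$, so \eqref{eq:product} holds again.

\section{Definitions and Lemmas}

\subsection{Definitions}

\begin{definition}[Test]
A test consists of an alphabet $\A$, positive integers $k$ and $\ell$, and a
finite set $G\subseteq\A^k$ such that
\[
\gamma:=\sum_{w\in G}|I_w|\geq1-2^{-\ell}.
\]
\end{definition}

Given a test, we call the words in $\A^k$ \emph{blocks} and give them the
weights
\[
\rho(w)=\begin{cases}|I_w|/4&\text{if }w\in G,\\
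2^{\ell}\,|I_w|/4&\text{if }w\notin G.\end{cases}
\]
The total weight is the rational number
$P=(\gamma+2^\ell(1-\gamma))/4\leq1/2$. For $m\geq1$ and blocks
$w_1,\ldots,w_m$ put
\[
f_m(t)=\frac{\rho(w_1)\cdots\rho(w_m)}{|I_{w_1\ldots w_m}|}
\qquad\text{for }t\in I_{w_1\ldots w_m},
\]
and put $f_m=0$ at the remaining points of $(0,1)$, which are rational. Thus
$f_m$ is constant in a neighbourhood of each irrational point, and
\begin{equation}\label{eq:mass}
\int_0^1f_m=P^m\leq2^{-m}.
\end{equation}

A test is a finite object, and its defining condition is an inequality
between rational numbers. So we can fix an algorithm that lists all tests,
over all alphabets, with repetitions allowed.

\begin{definition}[The function $\Phi$]
Let $f_{i,m}$ be the function $f_m$ of the $i$th test in the list. We define
$\Phi\colon(0,1)\to[0,\infty]$ by
\[
\Phi=\sum_{i\geq1}\sum_{m\geq1}2^{-i}f_{i,m}.
\]
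\end{definition}

By \eqref{eq:mass} we have $\int_0^1\Phi\leq1$.

\subsection{Lemmas}

\subsubsection{On the points where $\Phi$ is finite}
A block outside $G$ gains a factor $2^\ell$, and no block loses more than a
factor~$8$. So where $\Phi$ is finite, blocks outside $G$ are rare.

\begin{lemma}\label{lemma:normal}
If $t\in(0,1)$ is irrational and $\Phi(t)<\infty$, then $t$ is continued
fraction normal and absolutely normal.
\end{lemma}

\begin{proof}
Fix an alphabet $\A$, a word $v$ of length $h\geq1$ over $\A$, and
$\ell\in\N$. Let $\theta\in[0,1]$ be the frequency that normality prescribes
for~$v$. Call $w\in\A^k$ \emph{good} if
\[
|\occ_v(w)-k\theta|\leq k/\ell.
\]
Almost every number is normal, and convergence almost everywhere on $(0,1)$
implies convergence in measure. Hence the total length of the cylinders of
good words in $\A^k$ tends to $1$ as $k\to\infty$. We may therefore choose
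$k\geq h\ell$ and a finite set $G\subseteq\A^k$ of good words such that
$(\A,k,\ell,G)$ is a test. This test occurs somewhere in the list, so its
functions satisfy $\sum_mf_m(t)<\infty$.

Cut the expansion of $t$ into blocks $w_1,w_2,\ldots$ of length $k$, and let
$B_m$ be the number of $j\leq m$ with $w_j\notin G$. By \eqref{eq:product},
\[
f_m(t)\geq
\frac{4^{-m}\,2^{\ell B_m}\,|I_{w_1}|\cdots|I_{w_m}|}
{2^m\,|I_{w_1}|\cdots|I_{w_m}|}=2^{\ell B_m-3m}.
\]
Since $f_m(t)\to0$, we get $B_m\leq3m/\ell$ for all large~$m$.

Now count the occurrences of $v$ in $w_1\ldots w_m$. The count inside a block
differs from $k\theta$ by at most $k/\ell$ if the block is in $G$, and by at
most $k$ otherwise. At most $mh$ occurrences cross a boundary between blocks.
So for all large $m$,
\[
\left|\frac{\occ_v(w_1\ldots w_m)}{km}-\theta\right|
\leq\frac1\ell+\frac{B_m}m+\frac hk\leq\frac5\ell.
\]
Appending fewer than $k$ digits adds fewer than $k$ occurrences. Therefore the
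digits $d_1d_2\ldots$ of $t$ satisfy
$\limsup_n|\occ_v(d_1\ldots d_n)/n-\theta|\leq5/\ell$. As $\ell$, $v$ and $\A$
were arbitrary, the lemma follows.
\end{proof}

\subsubsection{On the integrals of $\Phi$}
These can be computed because the total mass of each term is known.

\begin{lemma}\label{lemma:integral}
Given an interval $J\subseteq(0,1)$ with rational endpoints, one can compute
$\int_J\Phi$ to any prescribed accuracy.
\end{lemma}

\begin{proof}
By \eqref{eq:mass}, the terms with $i>N$ or $m>N$ contribute at most
$2^{1-N}$. So it suffices to approximate $\int_Jf_m$, for a given test and a
given $m$, within a given rational $\varepsilon>0$. List the cylinders
$I_{w_1\ldots w_m}$ until their masses $\rho(w_1)\cdots\rho(w_m)$ add up to
more than $P^m-\varepsilon$. The integral of $f_m$ over the part of $J$ inside
these finitely many cylinders is an explicit rational number, and the rest of
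$J$ contributes less than~$\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{thm}}

We define $x$, then check normality, and then computability. In this section
all cylinders belong to the continued fraction expansion.

\subsection{The construction}

For a word $w$ over $\N$, let $1w$ be $w$ preceded by the digit $1$, and put
\[
M(w)=\int_{I_w}\Phi+\int_{I_{1w}}\Phi.
\]
We start from the empty word and append one digit at a time, preserving the
inequality
\begin{equation}\label{eq:invariant}
M(w)<3\,|I_w|.
\end{equation}
The empty word satisfies it, because its cylinder is $(0,1)$ and
$\int_0^1\Phi\leq1$. Suppose that $w$ satisfies it. Since
\[
M(w)=\sum_{a\geq1}M(wa)\qquad\text{and}\qquad|I_w|=\sum_{a\geq1}|I_{wa}|,
\]
there is a digit $a$ with $M(wa)<3|I_{wa}|$. To find one, for $N=1,2,\ldots$
and $a=1,\ldots,N$ use Lemma~\ref{lemma:integral} to compute $M(wa)$ within
$1/N$, and stop as soon as a computed value is less than $3|I_{wa}|-1/N$. The
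search ends because the inequality sought is strict. We append the digit $a$
at which it ends.

Let $a_1,a_2,\ldots$ be the digits so obtained. We define the irrational
numbers
\[
y=[a_1,a_2,\ldots]\qquad\text{and}\qquad
x=[1,a_1,a_2,\ldots]=\frac1{1+y}.
\]

\subsection{Correctness of the construction}\label{sec:correct}

The intervals $Y_n=I_{a_1\ldots a_n}$ shrink to $y$, and the intervals
$X_n=I_{1a_1\ldots a_n}$ shrink to~$x$. As $X_n$ is the image of $Y_n$ under
$t\mapsto1/(1+t)$, we have $|X_n|\geq|Y_n|/4$. So \eqref{eq:invariant} gives
\[
\frac1{|Y_n|}\int_{Y_n}\Phi<3\qquad\text{and}\qquad
\frac1{|X_n|}\int_{X_n}\Phi<12.
\]
Let $S$ be a finite partial sum of the series defining~$\Phi$. For large $n$
it is constant on $Y_n$ and on $X_n$, and hence $S(y)<3$ and $S(x)<12$. It
follows that $\Phi(y)\leq3$ and $\Phi(x)\leq12$. By Lemma~\ref{lemma:normal},
the numbers $x$ and $1/x=1+y$ are continued fraction normal and absolutely
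normal.

\subsection{Computability of $x$ and $1/x$}

The construction is an algorithm that outputs the rational endpoints of $X_n$
and~$Y_n$. To obtain $j$ digits of $x$ in base $b$, run it until $X_n$ lies
between two consecutive multiples of $b^{-j}$. This happens because $x$ is
irrational. The same applies to $y$, and so to $1/x=1+y$.
Theorem~\ref{thm} is proved.\qed

\section{On the number of operations}\label{sec:cost}

We count each arithmetic operation, comparison or integer part on rational
numbers as one operation, whatever the size of the operands.

\begin{theorem}
The number $x$ in Theorem~\ref{thm} can be chosen so that the first $n$
partial quotients of $x$ and of $1/x$ are computed in $O(n^{7/2}\log^3n)$
operations.
\end{theorem}

\begin{proof}
We specify the list of tests, evaluate the integrals by a recursion, and
bound the search for the next digit.

\smallskip
\emph{The list.}
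The proof of Lemma~\ref{lemma:normal} works with any large $k$, so we list
only the tests with $k$ even. Then $\varphi_w$ is increasing for each
block~$w$. Let a Turing machine print all these tests in unary. As the $i$th
entry of our list take the last test completed within $\log_2i$ steps, or the
first test if none is completed. Every test still occurs. The first $N$
entries comprise $O(\log N)$ distinct tests, in each of which $k$, $\ell$ and
$\#G$ are $O(\log N)$.

\smallskip
\emph{The integrals.}
Fix one of these tests, and compute $2^\ell$, $P$ and the cylinders of $G$ in
$O(\log^2N)$ operations. For rational $r\in(0,1)$ let $H(r)$ be the total
weight of the blocks $w$ with $I_w\subseteq(0,r)$. Their cylinders have total
length $c$, where $c$ is the left endpoint of the cylinder of order $k$
containing $r$, or $c=r$ if there is none. If those with $w\in G$ have total
length $g$, then $H(r)=(g+2^\ell(c-g))/4$. Thus $H(r)$ costs $O(\log N)$
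operations.

Put $r_0=r$ and $\pi_0=1$. As long as $r_{m-1}$ lies in the cylinder of a
block $w_m$, put $r_m=\varphi_{w_m}^{-1}(r_{m-1})$ and
$\pi_m=\pi_{m-1}\rho(w_m)$. Once this fails, the remaining $\pi_m$, and the
terms below that contain them, are taken to be~$0$. Let $L_m$ be the integral
of $f_m$ over the cylinders of order $km$ contained in $(0,r)$, with $L_0=0$.
A cylinder of order $k(m+1)$ contained in $(0,r)$ lies in a cylinder of order
$km$ that either is contained in $(0,r)$ or contains~$r$. Hence
\[
L_{m+1}=PL_m+\pi_mH(r_m),\qquad
\int_0^rf_m=L_m+\pi_m\frac{|I_{w_1\ldots w_m}\cap(0,r)|}{|I_{w_1\ldots w_m}|}.
\]
If we keep the coefficients of $\varphi_{w_1\ldots w_m}$, each new $m$ costs
$O(\log N)$ operations. The endpoint $r=1$ is covered by \eqref{eq:mass}.
Summing over $i,m\leq N$, with equal tests grouped together, we obtain
$\int_J\Phi$ within $2^{1-N}$ in $O(N\log^2N)$ operations, for any interval
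$J\subseteq(0,1)$ with rational endpoints.

\smallskip
\emph{The digits.}
Put $R(w)=M(w)/|I_w|$. Given $w=a_1\ldots a_{n-1}$, compute $R(wa)$ within
$2^{-n}$ for each $a\leq A=\lfloor4n^{3/2}\rfloor$, and let $a_n$ be the first
digit with the least computed value. By \eqref{eq:product},
\[
\sum_{a>A}|I_{wa}|\leq\frac{2|I_w|}{A+1}\leq\frac{|I_w|}{2n^{3/2}}.
\]
So some $a\leq A$ has
$R(wa)\leq R(w)/(1-\tfrac12n^{-3/2})\leq(1+n^{-3/2})R(w)$, and therefore
\[
R(a_1\ldots a_n)\leq(1+n^{-3/2})\,R(a_1\ldots a_{n-1})+2^{1-n}.
\]
Thus $R(a_1\ldots a_n)$ is bounded, which is all that
Section~\ref{sec:correct} requires.

Finally, $q_n\leq\prod_{j\leq n}(a_j+1)$ shows that all the cylinders $I_{wa}$
examined at step $n$ have length at least
$\frac12(4n^{3/2}+1)^{-2n}$. The required accuracy is therefore reached with
$N=O(n\log n)$. Step $n$ costs $O(AN\log^2N)=O(n^{5/2}\log^3n)$ operations,
and summing over the first $n$ steps gives the bound.
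\end{proof}

\end{document}
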